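\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\rr{\mathbb R}
\def\var{\varepsilon}
\def\mcb{\mathcal B}
\def\mcc{\mathcal C}
\def\mck{\mathcal K}
\def\mco{\mathcal O}
\def\mcs{\mathcal S}
\def\sn{\operatorname{sn}}
\def\cs{\operatorname{cs}}
\def\Id{\operatorname{Id}}

\title{On convex curves with commuting string homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A convex curve $\gamma$ is a caustic of every table $\Gamma_p$ obtained from it by the string construction. Reflection from $\Gamma_p$ induces a {\it string homeomorphism} $T_p$ of the circle of supporting lines of $\gamma$. H.~Poritsky (in the plane) and A.~Glutsyuk (on surfaces of constant curvature) showed that a $C^2$-smooth curve of positive curvature is a conic if all the $T_p$ with small $p$ are translations in a common smooth parameter. We prove that {\it a closed convex curve on a surface of constant curvature is a conic as soon as one of its string homeomorphisms commutes with infinitely many others.} We assume neither smoothness, nor strict convexity, nor existence of an invariant parameter, and the string lengths may accumulate anywhere. For germs we show that one commuting sequence $T_{p_n}$, $p_n\to0$, suffices. The result is sharp: for every $k$ each of these surfaces carries analytic ovals, different from conics, with $k$ commuting string homeomorphisms. The same statements hold for outer billiards and the area construction.
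\end{abstract}

\tableofcontents

\section{Introduction and main results}

A convex curve $\gamma$ inside a billiard table is a {\it caustic} if a trajectory that touches it once touches it after every reflection. The tables with a given caustic form a one-parameter family $\Gamma_p$: the curve $\Gamma_p$ is drawn with a taut loop of string around $\gamma$ whose length exceeds that of $\gamma$ by $p$, see \cite{tab}. Each of these billiards permutes the tangent lines to $\gamma$, which gives a family of circle maps $T_p$. For outer billiards the corresponding maps send one end of a chord cutting off area $p$ to its other end.

A curve has the {\it string (area) Poritsky property} if all these maps with small $p$ are translations in one $C^1$-smooth parameter. In his work on the Birkhoff Conjecture, H.~Poritsky \cite{por} showed that in the plane the string property characterizes conics. A.~Glutsyuk \cite[theorems 1.7, 1.13]{gl} proved that on every surface of constant curvature a germ of $C^2$-smooth curve with positive geodesic curvature having either property is a conic. M.~Arnold and S.~Tabachnikov \cite{at} gave another proof for smooth curves. On general surfaces the string property characterizes coordinate lines of Liouville nets \cite{git}.

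All these results use a whole interval of values of $p$, and they differentiate the invariant parameter. Here we determine how many values of $p$ are needed: any infinite set suffices, while no finite number does. Moreover, it is enough that a single map commutes with the others, and no regularity beyond convexity is required.

\subsection{Commuting string and area homeomorphisms}

Let $\Sigma$ be the Euclidean plane, the unit sphere or the hyperbolic plane, and let $K\in\{0,\pm1\}$ be its curvature. We realize it as
$$\Sigma=\{X_3^2+K(X_1^2+X_2^2)=1\}\subset\rr^3,\quad\text{with } X_3>0\text{ if }K\leq0.$$
A {\it conic} is a curve lying in the intersection of $\Sigma$ with a non-degenerate quadratic cone. A {\it closed convex curve} $\gamma$ is the oriented boundary of a compact convex set $\Omega\subset\Sigma$ with non-empty interior; on the sphere $\Omega$ lies in an open hemisphere. Corners and geodesic segments in $\gamma$ are allowed. Let $\gamma^*$ denote the circle of supporting geodesics of $\Omega$. For strictly convex $C^1$-smooth curves it is identified with $\gamma$.

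\begin{definition}
Let $C\in\Sigma\setminus\Omega$; on the sphere we also require $-C\notin\Omega$. Let $L(C)$ be the perimeter of the convex hull of $\Omega\cup\{C\}$ minus the length $|\gamma|$. The supporting geodesics separating $C$ from $\Omega$ form an arc of $\gamma^*$, whose ends pass through $C$. The {\it string homeomorphism} $T_p:\gamma^*\to\gamma^*$ sends the first end to the second one whenever $L(C)=p$. Here $0<p<p_{\max}$, where $p_{\max}=\infty$ for $K\leq0$ and $p_{\max}=\pi-\frac12|\gamma|$ for $K=1$.
\end{definition}

\begin{definition}
The {\it area homeomorphism} $T_p:\gamma\to\gamma$ sends $A$ to the point $B$ such that the oriented arc $AB$ and its geodesic chord bound a domain of area $p$. Here $0<p<p_{\max}=\frac12\operatorname{Area}(\Omega)$.
\end{definition}

Each statement below holds for both families.

\begin{theorem}\label{main}
For an arbitrary closed convex curve $\gamma\subset\Sigma$ the following conditions are equivalent:

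(i) $\gamma$ is a conic;

(ii) all the $T_p$ are translations in a common parameter;

(iii) for some $p\in(0,p_{\max})$ one has $T_pT_q=T_qT_p$ for infinitely many $q\in(0,p_{\max})$.
\end{theorem}

\begin{remark}
The range of $p$ is the full one. If $p_{\max}<\infty$, the greater values give nothing new, since $T_{2p_{\max}-p}=T_p^{-1}$. The value $p=p_{\max}$ has to be excluded: the area-halving map of a centrally symmetric curve is the symmetry itself, and it commutes with every $T_q$.
\end{remark}

Theorem \ref{main} will be proved in Sections 4 and 5.

\subsection{Germs of curves}

By a strictly convex $C^1$-smooth germ we mean the germ of an arc of a closed convex curve that contains neither geodesic segments nor corners. For small $p$ the maps $T_p$ near the base point depend only on the germ.

\begin{theorem}\label{local}
Let $\gamma\subset\Sigma$ be a strictly convex $C^1$-smooth germ. Suppose that for some sequence $p_n\to0$ the maps $T_{p_n}$ commute pairwise on a fixed neighborhood of the base point. Then $\gamma$ is a conic.
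\end{theorem}

Translations commute, so Theorem \ref{local} contains \cite[theorems 1.7, 1.13]{gl}. It will be proved in Subsection 5.2.

\subsection{Finite commuting families}

\begin{theorem}\label{sharp}
Fix $\Sigma$, one of the two constructions and $k\in\mathbb N$. There exist real-analytic closed convex curves in $\Sigma$ of positive geodesic curvature that are not conics and for which $k$ distinct maps $T_p$ are translations in a common analytic parameter. They can be chosen arbitrarily $C^\infty$-close to any given convex circle.
\end{theorem}

Theorem \ref{sharp} will be proved in Section 6. In the Euclidean plane the curves are known from other problems. They are F.~Wegner's bodies floating in every position for several densities \cite{w1,w2} (area construction) and the caustics of E.~Gutkin's tables \cite{gut} (string construction); see also \cite{bbt}. We carry over Wegner's equation for the curvature to all six cases.

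\subsection{Related results and plan of the proof}

Billiards that commute on an open part of the phase space were classified in \cite{tabcom} (outer billiards) and \cite{gl4} (inner billiards). In Theorem \ref{main} commutation is assumed on a single invariant curve, and then two billiards are not enough, by Theorem \ref{sharp}. A proof of the planar Birkhoff Conjecture for smooth tables with a collar foliated by caustics was recently announced in \cite{oai}. It concerns one table with a continuum of caustics. Our hypothesis concerns one caustic of countably many tables and supplies no such collar; we do not use \cite{oai}.

In Section 2 we put the six cases into one model and encode the chords of the map $T_p$ by a curve $Z$ in the symplectic space $\rr^6$. In Section 3 we show that commutation of $T_p$ and $T_q$ makes $Z(x)$ skew-orthogonal to $Z(T_qx)$. For $C^\infty$-smooth curves a dimension count then yields the conic. The main work is to treat arbitrary convex curves. If the values $q$ accumulate away from zero, we get a differential system that forces smoothness (Section 4). If they tend to zero, we find a first integral with values in quadratic forms, and the rest of the proof depends on the rotation number of $T_p$ (Section 5).

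\section{Background material}

In Subsection 2.1 we present the string construction as an area construction. This duality is well known, cf. \cite[remark 1.12]{gl}. In Subsection 2.2 we compute areas and the derivative of $T_p$. The curve $Z$ is introduced in Subsection 2.3.

\subsection{A common model}

The symbols $\cdot$ and $\times$ denote the standard products in $\rr^3$. Define a convex cone $\mcc$ and a quadratic form $Q$ by
$$\begin{array}{lll}
\text{area:}& \mcc=\rr_{\geq0}\,\Omega, & Q(u)=u_3^2+K(u_1^2+u_2^2);\\[2pt]
\text{string:}& \mcc=\{u \mid u\cdot X\geq0\text{ for all }X\in\Omega\}, & Q(u)=u_1^2+u_2^2+Ku_3^2.
\end{array}$$
We write $Q(u,v)$ for the corresponding bilinear form. The cone $\mcc$ has interior points and contains no line, and $Q>0$ on $\partial\mcc\setminus\{0\}$. We equip the surface $\mcs=\{Q=1\}$ with the area form $\det(u,\,\cdot\,,\,\cdot\,)$.

In the area case $\partial\mcc\cap\mcs=\gamma$ and the area is the Riemannian one. In the string case $\mcs$ is the space of co-oriented geodesics $\{u\cdot X=0\}$, and $\partial\mcc\cap\mcs=\gamma^*$. By Crofton's formula \cite{san}, the perimeter of a convex body is the area of the set of geodesics meeting it, each counted once. Hence $L(C)$ is the area of the segment $\mcc\cap\mcs\cap\{u\cdot C\leq0\}$. Note that $Q(u)>0$ for every non-zero $u\in\mcc$ with $u\cdot C\leq0$, since such a $u$ vanishes at a point of $\Sigma$. In both cases $\gamma$ is a conic if and only if $\partial\mcc$ lies in a non-degenerate quadratic cone.

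Let $\mck$ be a compact section of $\mcc$ by an affine plane meeting all its rays. Let $\hat a(x)$, $x\in\rr$, be the Euclidean length parametrization of $\partial\mck$, and let $\Lambda$ be its period. Set
$$a=\lambda\hat a,\quad\lambda=Q(\hat a)^{-\frac12},\qquad W(x,y)=\det(a(x),a'(x),a(y)).$$
We choose the orientation so that $W\geq0$; reversing it only replaces each $T_p$ by its inverse. Up to a constant factor,
\begin{equation}\label{wdist}
W(x,y)=\lambda^2(x)\lambda(y)\operatorname{dist}\bigl(\hat a(y),\ \hat a(x)+\rr\hat a'(x)\bigr).
\end{equation}

Here and below {\it a prime denotes the right derivative}, and the subscript ``$-$'' denotes the left limit. Let $\mcb$ be the class of primitives of right-continuous functions of locally bounded variation. By convexity, $a\in\mcb$. For right-continuous functions of locally bounded variation we use the product rule $d(fg)=f\,dg+g_-\,df$, an equality of measures.

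An arc $[x,y]$ is {\it flat} if $\hat a([x,y])$ lies in a line. A chord with ends $a(x)$, $a(y)$ is {\it proper} if neither of its two arcs is flat. The plane spanned by a proper chord meets the curve $a$ only at its ends. By (\ref{wdist}), $W$ lies between two positive constants on every compact set of proper chords.

For $x\leq y\leq x+\Lambda$ let $D(x,y)$ be the convex cone spanned by $a([x,y])$. If $Q>0$ on $D(x,y)\setminus\{0\}$, let $A(x,y)$ denote the area of $D(x,y)\cap\mcs$. We identify $T_p$ with its lift to $\rr$ given by
$$A(x,T_px)=p.$$
Lifts of commuting orientation-preserving circle homeomorphisms commute, because conjugation preserves the translation number.

There are two possibilities. If $p_{\max}<\infty$, then $Q>0$ on $\mcc\setminus\{0\}$ and $A(x,x+\Lambda)=2p_{\max}$. If $p_{\max}=\infty$, then $(0,0,1)$ is an interior point of $\mcc$ where $Q\leq0$. In either case the chords $(x,T_px)$ are proper, and two segments of area $p$ cannot cover $\mcc$. Thus
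\begin{equation}\label{tsq}
x<T_px<T_p^2x<x+\Lambda.
\end{equation}

\subsection{Areas of triangles and the derivative of $T_p$}

Let $(\sn t,\cs t)$ denote $(\sin t,\cos t)$, $(t,1)$ or $(\sinh t,\cosh t)$ when $\det Q=1$, $0$ or $-1$ respectively.

\begin{proposition}
Let $u_0,u_1,u_2\in\mcs$, $\det(u_0,u_1,u_2)\geq0$, and let $Q>0$ on their convex hull. The area $\Delta$ of the triangle they span in $\mcs$ satisfies
\begin{equation}\label{euler}
\det(u_0,u_1,u_2)\cs\frac\Delta2=\Bigl(1+\sum_{i<j}Q(u_i,u_j)\Bigr)\sn\frac\Delta2.
\end{equation}
\end{proposition}

\begin{proof}
One has $\Delta=I\det(u_0,u_1,u_2)$, where $I=\int Q(\sum t_iu_i)^{-3/2}dt_1dt_2$ is taken over the simplex $t_i\geq0$, $\sum t_i=1$. Consider the symmetric matrices $(g_{ij})$ with unit diagonal that are positive on this simplex. They form a convex domain, on which $I$ is an analytic function of $g_{ij}=Q(u_i,u_j)$. Set $d=\det(g_{ij})$. For positive definite matrices Euler's formula for the area of a spherical triangle \cite{er} reads
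$$\cos\frac{I\sqrt d}2=\Bigl(1+\sum_{i<j}g_{ij}\Bigr)\frac1{\sqrt d}\sin\frac{I\sqrt d}2.$$
Both sides are analytic, so they agree on the whole domain. It remains to substitute $d=\det(u_0,u_1,u_2)^2\det Q$.
\end{proof}

Moving an end of a proper chord by $h$ changes $A$ by the area of a thin triangle, up to $O(h^2)$. So (\ref{euler}) gives the right partial derivatives
\begin{equation}\label{dA}
\partial_xA=-\frac{W(x,y)}{1+Q(a(x),a(y))},\qquad\partial_yA=\frac{W(y,x)}{1+Q(a(x),a(y))}.
\end{equation}
The denominator equals $\frac12Q(a(x)+a(y))>0$. Hence $T=T_p$ is bi-Lipschitz, and
\begin{equation}\label{ode}
T'(x)=\frac{W(x,Tx)}{W(Tx,x)}.
\end{equation}
The map $T^{-1}$ satisfies the same equation. It follows that $T^{\pm1}\in\mcb$. Moreover, {\it if $a$ is $C^k$-smooth near $x$ and $Tx$, then $T$ is $C^k$-smooth near $x$.}

If $a$ lies in a non-degenerate cone $\{Bu\cdot u=0\}$ with $B$ symmetric, we can choose a parameter in which $a\times a'=\pm Ba$. Then $W$ is symmetric, and $T_p'=1$ for all $p$. This is the classical implication (i)$\Rightarrow$(ii) in Theorem \ref{main}. The implication (ii)$\Rightarrow$(iii) is obvious, so only (iii)$\Rightarrow$(i) has to be proved.

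\subsection{The chord curve}

Fix $T=T_p$ and consider the following functions of $x$:
$$b=a\circ T,\quad m=a+b,\quad e=b-a,\quad\ell=a\times b,\quad c=Q(a,b)>-1.$$
We call $Z=(m,\ell)\in\mcb$ the {\it chord curve} of $T$. It lies in $\rr^6$, which we equip with the symplectic form
$$\omega\bigl((m,\ell),(\tilde m,\tilde\ell)\bigr)=\ell\cdot\tilde m-\tilde\ell\cdot m.$$
Equation (\ref{ode}) says that $w:=-\ell\cdot a'=\ell\cdot b'>0$. Hence $\ell\cdot m=\ell\cdot m'=0$. Expanding the vector products, we get
\begin{equation}\label{str}
\ell\cdot m=\ell\cdot m'=\ell'\cdot m=0,\qquad\ell\times\ell'=wm,\qquad m\times m'=\rho\ell,
\end{equation}
where the last equality defines the function $\rho$. Set $J=\rho/w$.

\begin{proposition}\label{rho}
The function $\rho$ does not vanish identically on any segment $[x,Tx]$.
\end{proposition}

\begin{proof}
Otherwise $m(x)$ and $m(Tx)$ are proportional. But the chords $(x,Tx)$ and $(Tx,T^2x)$ meet only at their common end, by (\ref{tsq}).
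\end{proof}

It will be convenient to describe the tangent directions at the ends of a chord by two scalar functions. The vectors $v_a=b-ca$ and $v_b=a-cb$ are tangent to the chord in $\mcs$ at $a$ and $b$. Put $n=\ell/|\ell|^2$, $n_a=n-Q(a,n)a$, $n_b=n-Q(b,n)b$. Then $n_a\in T_a\mcs$, $n_b\in T_b\mcs$ and $\ell\cdot n_a=\ell\cdot n_b=1$. Therefore
\begin{equation}\label{slopes}
a'=w(\alpha v_a-n_a),\qquad b'=w(\beta v_b+n_b)
\end{equation}
with functions $\alpha$, $\beta$ of locally bounded variation. Substitution gives
\begin{equation}\label{zprime}
Z'/w=Z_0+\alpha Z_a+\beta Z_b,\qquad J=J_0+(1+c)(\alpha-\beta),
\end{equation}
$$Z_a=(1+c)(b,0)-cZ,\qquad Z_b=(1+c)(a,0)-cZ,$$
where $Z_0$ and $J_0$ are smooth functions of the pair of points $(a,b)$.

\section{Commutation and skew-orthogonality}

In Subsection 3.1 we turn commutation into a bilinear relation for $Z$. In Subsection 3.2 we differentiate this relation as far as convexity allows. Subsection 3.3 treats smooth arcs.

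\subsection{The bilinear relation}

The next lemma is a form of Lexell's theorem on triangles with a given base and area.

\begin{lemma}\label{lexell}
If $x<y$ and $A(x,y)=A(Tx,Ty)$, then $\omega(Z(x),Z(y))=0$. In particular, $TT_qx=T_qTx$ implies $\omega(Z(x),Z(T_qx))=0$.
\end{lemma}

\begin{proof}
Let $x_0<x_1\leq x_2<x_3$ be the numbers $x,y,Tx,Ty$ in increasing order. Set $a_i=a(x_i)$ and $[ijk]=\det(a_i,a_j,a_k)$. Whichever of $y$, $Tx$ is greater, one has
$$\pm\,\omega(Z(x),Z(y))=[023]+[123]-[012]-[013]=\det(a_0+a_1,\,a_0+a_2,\,a_3-a_0).$$
So we have to show that $a_0,a_3,-a_1,-a_2$ lie in an affine plane. We may assume that $x_1<x_2$.

In both orders $A(x_0,x_1)=A(x_2,x_3)$ and $A(x_0,x_2)=A(x_1,x_3)$. By additivity, the triangles $a_0a_1a_2$ and $a_1a_2a_3$ have the same area $\Delta$. By (\ref{euler}), the points $u=a_0$ and $u=a_3$ satisfy the affine equation
$$\det(u,a_1,a_2)\cs\frac\Delta2=\bigl(1+Q(a_1,a_2)+Q(u,a_1+a_2)\bigr)\sn\frac\Delta2.$$
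Both of its sides vanish at $u=-a_1$ and $u=-a_2$. The linear part of the equation is non-zero. This is clear if $\sn\frac\Delta2=0$, and otherwise it is seen at $u=a_1+a_2$.
\end{proof}

\subsection{A differentiation lemma}

Let $Z,Y:I\to\rr^6$ be curves of class $\mcb$ on an open interval. Consider the condition
\begin{equation}\label{star}
\begin{gathered}
\text{for every }x\in I\text{ there exist arbitrarily small }r>0\\
\text{such that }\ \omega(Z(x-r),Y(x+r))=0.
\end{gathered}
\end{equation}

\begin{lemma}\label{diff}
Condition (\ref{star}) implies the following statements.

1) $\omega(Z,Y)=\omega(Z',Y)=\omega(Z,Y')=\omega(Z',Y')=0$ on $I$. The same holds for the left derivatives.

2) The measures $\omega(dZ',Y)$, $\omega(dZ',Y')$, $\omega(Z,dY')$, $\omega(Z'_-,dY')$ vanish.

3) If $Z$ and $Y$ are $C^\infty$-smooth, then $\omega(Z^{(i)},Y^{(j)})=0$ for all $i,j$.
\end{lemma}

\begin{proof}
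Set $F(x,r)=\omega(Z(x-r),Y(x+r))$.

1) By continuity, $\omega(Z,Y)=0$. Let $x$ be a continuity point of $Z'$ and $Y'$. The derivatives of $F$ in $x$ and in $r$ vanish at $(x,0)$. Hence $\omega(Z',Y)=\omega(Z,Y')=0$ at such points. Then
\begin{equation}\label{fint}
F(x,r)=\int_{x-r}^{x+r}\omega\bigl(Z(x-r)-Z(t),Y'(t)\bigr)dt.
\end{equation}
At a continuity point this equals $-2r^2\omega(Z'(x),Y'(x))+o(r^2)$, and so $\omega(Z',Y')=0$ there. Taking one-sided limits gives 1) everywhere.

2) By 1), we can add $(t-x+r)Z'(t)$ to the first argument of $\omega$ in (\ref{fint}). This argument becomes $\int_{(x-r,t]}(z-x+r)\,dZ'(z)$. Write $dZ'=h\,d\sigma$, where $\sigma=|dZ'|$. Fubini's Theorem gives, for every $x$,
$$F(x,r)=\int_{|z-x|<r}\omega\Bigl(h(z),\frac{Y(x+r)-Y(z)}{x+r-z}\Bigr)\bigl(r^2-(z-x)^2\bigr)d\sigma(z).$$
With respect to $\sigma$, almost every $x$ is a Lebesgue point of $h$ in the support of $\sigma$, and is either an atom of $\sigma$ or a continuity point of $Y'$. The weight $r^2-(z-x)^2$ is a positive mixture of indicator functions of intervals centered at $x$. Thus for such $x$
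$$\frac{F(x,r)}{\int_{|z-x|<r}(r^2-(z-x)^2)d\sigma(z)}\to\omega(h(x),Y'(x)),\quad\text{as }r\to0.$$
By (\ref{star}) the limit is zero, that is, $\omega(dZ',Y')=0$. The other three equalities follow by applying the product rule to 1).

3) For every $x$ the zeros of $F(x,\cdot)$ accumulate at $0$. So all the derivatives of $F$ in $r$, and hence all its partial derivatives, vanish on $\{r=0\}$.
\end{proof}

\subsection{The smooth case}

Let $Z$ be the chord curve of $T$. Let $Y=(\tilde m,\tilde\ell)=Z\circ R$, where $R\in\mcb$ is an increasing bi-Lipschitz map. Then $Y$ also satisfies (\ref{str}), with $\tilde w=(w\circ R)R'>0$ and $\tilde\rho=(\rho\circ R)R'$.

\begin{proposition}\label{smooth}
Let $Z$ and $Y$ be $C^\infty$-smooth on $I$ and satisfy (\ref{star}). Let $\rho$ have no zeros in $I$. Then $J$ is constant on $I$, and some non-zero quadratic form vanishes on $a(I)$. If $I=\rr$, then $\gamma$ is a conic.
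\end{proposition}

\begin{proof}
Multiplying $m\times m'=\rho\ell$ vectorially by $\ell'$ gives $m'\cdot\ell'=-\rho w$. Together with (\ref{str}) this yields
\begin{equation}\label{dets}
\det(m,m',m'')=\rho^2w,\qquad\det(\ell,\ell',\ell'')=\rho w^2.
\end{equation}
Let $V(x)$ and $\tilde V(x)$ be the spans of all the $Z^{(i)}(x)$ and of all the $Y^{(i)}(x)$, $i\geq0$. They are skew-orthogonal, by Lemma \ref{diff}. By (\ref{dets}), $V(x)$ projects onto the first factor $\rr^3$. Hence $\tilde V(x)$ contains no non-zero vector of the form $(0,\xi)$.

If $\tilde\rho(x)=0$, then $\tilde m'=\tau\tilde m$ at $x$ for some $\tau$. The vector $Y'-\tau Y=(0,\tilde\ell'-\tau\tilde\ell)$ is non-zero, since $\tilde\ell\times\tilde\ell'\neq0$. This is impossible. Thus $\tilde\rho(x)\neq0$, and $\dim\tilde V(x)\geq3$ by (\ref{dets}) for $Y$. Therefore $\dim V(x)=3$, and $Z,Z',Z''$ form a basis of $V(x)$. The vector $Z'''$ is their linear combination, so $V(x)$ does not depend on $x$. It is the graph of a constant matrix $M$:
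$$\ell=Mm.$$
By (\ref{dets}), $\det M=w/\rho$. Hence $J$ is constant.

By (\ref{str}), $m'\cdot Mm=m\cdot Mm'=0$. So the vector representing the skew-symmetric part of $M$ is orthogonal to $\ell(x)$ for all $x\in I$. By (\ref{dets}) it vanishes, and $M$ is symmetric. Compute $\det M$ in the basis $a,m,n$, whose determinant is $1$. Since $a\cdot Mm=m\cdot Mm=0$ and $n\cdot Mm=1$, we get $\det M=-a\cdot Ma$. Thus the form
$$u\cdot Mu+(\det M)\,Q(u)$$
vanishes on $a(I)$. It does not vanish at $u=m$. If $I=\rr$, it is non-degenerate, because the real zeros of a non-zero degenerate form lie in a union of two planes.
\end{proof}

\section{Proof of Theorem \ref{main}: case of non-zero limit}

Let $T=T_p$ satisfy (iii), and let $Z$ be its chord curve. Choose a strictly monotone sequence $q_n$ such that $T$ commutes with every $T_{q_n}$. In this section we assume that $\lim q_n\in(0,p_{\max}]$; the limit may be infinite.

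Set $R_n=T_{q_n}$ if the $q_n$ decrease, and $R_n=T_{q_n}^{-1}$ otherwise. The sequence $R_n(x)$ strictly decreases for every $x$. The chords $(x,T_{q_n}x)$ stay in a compact set of proper chords. Indeed, the areas they cut off are bounded from below, and the complementary segment either has area at least $p_{\max}$ or contains the interior point $(0,0,1)$.

By (\ref{ode}), the $R_n$ are uniformly bi-Lipschitz, and they converge uniformly to an increasing bi-Lipschitz map $R<R_n$. The function $a'$ has countably many discontinuities, so by bounded convergence $R$ also satisfies (\ref{ode}). In particular, $R\in\mcb$.

Put $Y=(\tilde m,\tilde\ell)=Z\circ R$ and $U_n=R^{-1}R_n$. Then $U_n>\Id$ and $U_n\to\Id$ uniformly. By Lemma \ref{lexell}, $\omega(Z(x),Y(U_nx))=0$ for all $x$. Every real number is the midpoint of some segment $[x,U_nx]$. Hence (\ref{star}) holds on $\rr$, and Lemma \ref{diff} applies. In particular, $\ell\cdot\tilde m=\tilde\ell\cdot m$. Consider the open set
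$$\mco=\{x\in\rr \mid \ell(x)\cdot\tilde m(x)\neq0\}.$$

{\bf Claim 1.} {\it If $x\notin\mco$, then $\rho(x)=\rho_-(x)=0$.}

\begin{proof}
The chords $(x,Tx)$ and $(Rx,TRx)$ are distinct, by (\ref{tsq}) and since $Rx\not\equiv x$ modulo $\Lambda$. So their planes $\ell^\perp$ and $\tilde\ell^\perp$ meet in a line. For $x\notin\mco$ this line contains both $m$ and $\tilde m$. Then $\ell'\cdot\tilde m=0$, and $\omega(Z',Y)=0$ gives $\tilde\ell\cdot m'=0$. Thus $m'$ lies in the same line, and $\rho(x)=0$. The argument for left derivatives is the same.
\end{proof}

{\bf Claim 2.} {\it The curves $Z$ and $Y$ are $C^\infty$-smooth on $\mco$.}

\begin{proof}
By the {\it data} at $x$ we mean the values of $a$ and $a'$ at the four points $x$, $Tx$, $Rx$, $TRx$. By (\ref{ode}), $Z'$ and $Y'$ are smooth functions of the data.

By Lemma \ref{diff}, the measure $d(Z'/w)=Z'\,d(1/w)+w_-^{-1}dZ'$ is skew-orthogonal to $Y$ and to $Y'$. By (\ref{zprime}) it equals $Z_a\,d\alpha+Z_b\,d\beta+\Phi\,dx$, where $\Phi$ is a smooth function of the data. Using $\omega(Z,Y)=\omega(Z,Y')=0$, we obtain
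\begin{align*}
(\tilde\ell\cdot b)\,d\alpha+(\tilde\ell\cdot a)\,d\beta&=\Phi_1\,dx,\\
(\tilde\ell'\cdot b)\,d\alpha+(\tilde\ell'\cdot a)\,d\beta&=\Phi_2\,dx,
\end{align*}
with $\Phi_1$, $\Phi_2$ smooth functions of the data. The determinant of this system is
$$-(\tilde\ell\times\tilde\ell')\cdot(a\times b)=-\tilde w\,\tilde m\cdot\ell.$$
It is locally bounded away from zero on $\mco$. Hence on $\mco$ the measures $d\alpha$ and $d\beta$ are absolutely continuous, and their densities are smooth functions of the data. The same holds for $d(\alpha\circ R)$ and $d(\beta\circ R)$. To see this, use the skew-orthogonality of $d(Y'/\tilde w)=Y'_-\,d(1/\tilde w)+\tilde w^{-1}dY'$ to $Z$ and $Z'_-$.

So these four functions are continuous on $\mco$. By (\ref{slopes}), $a$ is $C^1$-smooth near the four points. Suppose that it is $C^k$-smooth near them. By (\ref{ode}), the maps $T$, $R$, $TR$ are then $C^k$-smooth near $x$, and the data are $C^{k-1}$-smooth. Hence $\alpha$, $\beta$, $\alpha\circ R$, $\beta\circ R$ are $C^k$-smooth. By (\ref{slopes}) so is the tangent line to the curve near the four points, which means that $a$ is $C^{k+1}$-smooth there. The claim follows by induction.
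\end{proof}

By Proposition \ref{rho} and the two claims, the set $\{x\in\mco \mid \rho(x)\neq0\}$ is open and non-empty. Let $I$ be one of its components. By Proposition \ref{smooth}, $J$ is a non-zero constant on $I$, so $\rho=Jw$ is bounded away from zero on $I$.

Suppose that $I$ has a finite endpoint $x$. Then $\rho(x)\neq0$ or $\rho_-(x)\neq0$, and so $x\in\mco$ by Claim 1. By Claim 2, $\rho$ is continuous at $x$. Hence $x\in I$, a contradiction. Therefore $I=\rr$, and $\gamma$ is a conic by Proposition \ref{smooth}.

\section{Case of zero limit. Proofs of Theorems \ref{local} and \ref{main}}

In Subsection 5.1 we show that commutation with a sequence $T_{q_n}$, $q_n\to0$, makes $J$ constant. In Subsection 5.2 we derive a first integral from this and prove Theorem \ref{local}. Subsections 5.3 and 5.4 complete the proof of Theorem \ref{main}.

\subsection{Constancy of $J$}

\begin{proposition}\label{jconst}
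Let $q_n\to0$, and let $TT_{q_n}=T_{q_n}T$ on an open interval $I$. Then the pair $Z$, $Y=Z$ satisfies (\ref{star}), and $J$ is constant on $I$.
\end{proposition}

\begin{proof}
Suppose that $x\in I$ is not an interior point of a flat arc. Then $A(x-r,x+r)$ is positive and continuous for small $r>0$, and it tends to zero with $r$. So it equals $q_n$ for some $r=r_n\to0$, and Lemma \ref{lexell} applies.

Suppose now that $[x-r,x+r]\subset I$ is flat. Then $x+r<T_{q_n}(x-r)$, and hence $T(x+r)<T_{q_n}T(x-r)$, for all $n$. Thus $A(T(x-r),T(x+r))=0$, and Lemma \ref{lexell} applies again. This proves (\ref{star}).

Differentiating (\ref{str}) gives
$$m\times dm'=\ell\,d\rho+\rho\ell'dx,\qquad\ell\times d\ell'=m\,dw+wm'dx.$$
Multiply these equalities vectorially by $\ell'$ and $m'$ respectively. We get $\ell'\cdot dm'=-w\,d\rho$ and $m'\cdot d\ell'=-\rho\,dw$. By Lemma \ref{diff},
$$0=\omega(dZ',Z')=w\,d\rho-\rho\,dw=ww_-\,dJ.$$
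Hence $dJ=0$.
\end{proof}

\subsection{A first integral. Proof of Theorem \ref{local}}

\begin{proposition}\label{integral}
If $J$ is a non-zero constant on an interval, then the symmetric tensor
$$S=\int_{D(x,Tx)\cap\mcs}u\otimes u\ d\operatorname{Area}(u)-\frac2{3J}\,\frac{m\otimes m}{Q(m)}$$
is constant on this interval.
\end{proposition}

\begin{remark}
For the Euclidean area construction, the constancy of $S_{13}$ and $S_{23}$ relates the midpoint of the chord to the centroid of the segment by a homothety. Such bodies were studied by B.~Zawalski \cite{zaw}. He connected this property with constancy of the affine length cut off by the chords. He also showed that for a $C^2$-smooth body other than an ellipse it holds only for a nowhere dense set of areas.
\end{remark}

\begin{proof}[Proof of Proposition \ref{integral}]
Both terms are locally Lipschitz in $x$, so it suffices to compare their derivatives almost everywhere. The chord consists of the points $P/\sqrt{Q(P)}$, where $P=m+se$ and $|s|\leq1$. One has
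$$Q(m,e)=0,\quad Q(m)+Q(e)=4,\quad m\times e=2\ell,\quad\ell\cdot e'=2w.$$
Hence $\det(P,\partial_sP,\partial_xP)=4sw$. As $x$ grows, the segment gains area along the chord with signed density $4sw\,Q(P)^{-3/2}ds$. So the derivative of the integral equals
$$4w\,(m\otimes e+e\otimes m)\int_{-1}^1\frac{s^2\,ds}{(Q(m)+s^2Q(e))^{5/2}}=\frac{w\,(m\otimes e+e\otimes m)}{3Q(m)}.$$
Here we used the primitive $s^3/\bigl(3Q(m)\,Q(P)^{3/2}\bigr)$.

On the other hand, (\ref{str}) gives $m'=\frac\rho2e+\tau m$ for some function $\tau$, and $Q(m)'=2\tau Q(m)$. Thus the derivative of $m\otimes m/Q(m)$ equals $\rho\,(m\otimes e+e\otimes m)/(2Q(m))$. Since $\rho=Jw$, we get $S'=0$.
\end{proof}

\begin{proposition}\label{limit}
Let $I$ be an open interval containing no flat arc of positive length. Let $p_j\to0$, and let the function $J$ of each map $T_{p_j}$ be constant on $I$. Then $a(I)$ lies in a non-degenerate quadratic cone.
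\end{proposition}

\begin{proof}
One has $T_{p_j}x\to x$ for $x\in I$. By Proposition \ref{rho}, the constants $J$ are non-zero for large $j$. Let $S_j$ be the corresponding constant tensors, regarded as quadratic forms in a covector $\xi$.

Fix $x\in I$ and set $D_j=D(x,T_{p_j}x)\cap\mck$. Let $|D_j|$ be its Euclidean area, $d_j$ the length of its chord and $h_j$ its height over the chord. Right-continuity of $\hat a'$ gives $h_j/d_j\to0$. Let $\xi$ be a unit covector vanishing at the vector $m(x)$ of this chord. It defines a line $l_\xi$ in the plane of $\mck$. The second term of $S_j$ vanishes on $\xi$. Therefore the ratio of $S_j(\xi)$ to the Euclidean integral
$$\int_{D_j}\operatorname{dist}^2(\,\cdot\,,l_\xi)$$
lies between two positive constants independent of $j$.

First let $l_\xi$ be perpendicular to the chord. The point of $D_j$ farthest from $l_\xi$ is at distance at least $d_j/2$. On the image of $D_j$ under the homothety with ratio $\frac14$ centered at this point, the distance is at least $d_j/4$. Hence $\|S_j\|\geq\mathrm{const}\,|D_j|d_j^2$. Next let $\xi=\xi_j$ define the chord itself. Then $0\leq S_j(\xi_j)\leq\mathrm{const}\,|D_j|h_j^2$. Thus
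$$S_j(\xi_j)/\|S_j\|\to0.$$
The lines $l_{\xi_j}$ tend to the right tangent line at $\hat a(x)$.

Let $S\neq0$ be a limit point of the sequence $S_j/\|S_j\|$. It does not depend on $x$, so it vanishes on the right tangent lines at all the points of $\hat a(I)$. These lines are distinct, and at most two of them pass through any point of the projective plane. So they do not lie in two pencils, and $S$ is non-degenerate. Hence they are tangent to the conic dual to $\{S=0\}$. As $y$ decreases to $x$, the intersection of the right tangent lines at $\hat a(x)$ and $\hat a(y)$ tends both to $\hat a(x)$ and to a point of that conic. So $\hat a(x)$ lies on the conic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Represent the germ by an arc of a closed convex curve. The corresponding arc of $a$ has no flat subarcs, since $\gamma$ has no geodesic segments (area case) and no corners (string case). On a small interval $I$ each $T_{p_j}$ commutes with all the $T_{p_n}$. By Proposition \ref{jconst}, its function $J$ is constant on $I$. By Proposition \ref{limit}, the germ $\gamma$ or its dual is a conic. The dual of a conic is a conic, and the theorem follows.
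\end{proof}

\subsection{Irrational rotation number}

We return to Theorem \ref{main}. Let $T=T_p$ commute with the maps $T_n:=T_{q_n}$, where $q_n\to0$.

Suppose that the rotation number of $T$ is irrational. We use Denjoy's Theorem in the following form \cite[chapter VI]{her}: {\it an orientation-preserving circle homeomorphism with irrational rotation number is topologically conjugate to a rotation if it is differentiable outside a countable set and its derivative has bounded variation and is bounded away from zero.} By (\ref{ode}) it applies to $T$.

An orientation-preserving homeomorphism commuting with an irrational rotation is a rotation. So all the $T_n$ are translations in one continuous parameter, and they commute pairwise. There are no flat arcs: two interior points of a maximal flat arc would have $T_n$-images converging to its right end, which is impossible for translations. Now apply Proposition \ref{jconst} to each $T_n$, and then Proposition \ref{limit} with $I=\rr$. We get that $\gamma$ is a conic.

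\subsection{Rational rotation number}

Let now the map $G=T^N-k\Lambda$ have a fixed point for some $N,k\in\mathbb N$.

\medskip
{\bf Claim 1.} {\it One has $G=\Id$.}

\begin{proof}
Suppose the contrary, and let $(u,v)$ be a component of the complement to the fixed point set of $G$. Each $T_n$ preserves this set, so $T_nu\geq v$ and $A(u,v)\leq q_n\to0$. Thus every component is flat. In particular, so is $T_n(u,v)$. Replacing $G$ by its inverse if necessary, we assume that $G>\Id$ on $(u,v)$.

Fix $x\in(u,v)$ and set $u_n=T_nu$, $x_n=T_nx$. Both sequences tend from the right to the right end $z$ of the maximal flat arc containing $[u,v]$. The points $u_n>z$ are fixed by $G$. Hence $G(z)=z$ and $G'(z)=1$. By right-continuity of $G'$,
\begin{equation}\label{small}
G(x_n)-x_n=\int_{u_n}^{x_n}(G'-1)=o(x_n-u_n).
\end{equation}

The angle through which the tangent to $\partial\mck$ turns between the flat arcs $(u,v)$ and $T_n(u,v)$ is positive. It tends to the exterior angle at $\hat a(z)$, which is less than $\pi$. So for large $n$ the lines of these arcs meet at a point $O_n$ lying ahead of the first arc and behind the second one. By (\ref{wdist}) and (\ref{ode}),
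$$T_n'(s)=\frac{\lambda(s)}{\lambda(T_ns)}\,\frac{|\hat a(T_ns)-O_n|}{|\hat a(s)-O_n|},\qquad s\in(u,v).$$
The first factor lies between two positive constants, and the second one increases in $s$. Therefore, for some $\delta>0$ independent of $n$,
$$\frac{G(x_n)-x_n}{G(x)-x}=\frac{T_nG(x)-T_nx}{G(x)-x}\geq\delta\,\frac{x_n-u_n}{x-u}.$$
This contradicts (\ref{small}).
\end{proof}

{\bf Claim 2.} {\it The curve $a$ is $C^\infty$-smooth.}

\begin{proof}
By Proposition \ref{jconst}, $J$ is constant. By (\ref{zprime}), $\beta-\alpha=\phi(a,b)$ with a smooth function $\phi$. Define a linear map $P(a,b):T_a\mcs\to T_b\mcs$ by
$$v_a\mapsto v_b,\qquad-n_a\mapsto n_b+\phi(a,b)v_b.$$
It depends smoothly on the two points, and it sends $a'$ to $b'$, by (\ref{slopes}).

Set $a_i=a\circ T^i$ and $P_i=P(a_i,a_{i+1})$. Then $P_ia_i'=a_{i+1}'$. By Claim 1, $a_{i+N}=a_i$, so the operator $H=P_{N-1}\cdots P_0$ on $T_{a_0}\mcs$ fixes $a_0'$. Let us show that $H\neq\Id$. Put
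$$w_i=\det(a_i,a_i',a_{i+1})=\det(a_{i+1},a_{i+1}',a_i)>0,$$
$$f_i=\frac{a_{i+1}-Q(a_i,a_{i+1})a_i}{w_i},\qquad g_i=\frac{a_{i-1}-Q(a_i,a_{i-1})a_i}{w_{i-1}}.$$
The vectors $f_i,g_i\in T_{a_i}\mcs$ satisfy $\det(a_i,a_i',f_i)=\det(a_i,a_i',g_i)=1$. Hence $f_i-g_i=s_ia_i'$, where
$$s_i=\det(a_i,f_i,g_i)=\frac{\det(a_{i-1},a_i,a_{i+1})}{w_{i-1}w_i}>0,$$
by convexity and (\ref{tsq}). Since $P_if_i=g_{i+1}$, we get $P_ig_i=g_{i+1}-s_ia_{i+1}'$. Thus
$$Hg_0=g_0-(s_0+\dots+s_{N-1})a_0'\neq g_0.$$

So $H-\Id$ has rank one, and its kernel is the tangent line $\rr a'$. The operator $H$ is a smooth function of the points $a_0,\dots,a_{N-1}$. If $a$ is $C^j$-smooth, $j\geq0$, then so are $T$, $H$ and this kernel. Hence $a$ is $C^{j+1}$-smooth. The claim follows by induction.
\end{proof}

By Propositions \ref{jconst} and \ref{rho}, $J$ is a non-zero constant, and (\ref{star}) holds for $Y=Z$. By Claim 2, Proposition \ref{smooth} applies with $R=\Id$ and $I=\rr$. So $\gamma$ is a conic. Theorem \ref{main} is proved.

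\section{Finite commuting families. Proof of Theorem \ref{sharp}}

We construct the curve $a$ in the model of Subsection 2.1. Let
$$g(u,v)=u_1v_1+u_2v_2+Ku_3v_3.$$
For the Euclidean area construction we work in the plane $\{u_3=1\}$ and set $z(u)=\frac12(u_1^2+u_2^2)$. In the five other cases $\mcs$ is the quadric $\{g(u,u)=1\}$ or $\{g(u,u)=-1\}$, and we set $z(u)=u_3$.

For a curve $a(s)$ in this surface with $g(a',a')=1$ put $\kappa=\det(a,a',a'')$. Then
\begin{equation}\label{frenet}
\det(a,a'',v)=-\kappa\,g(a',v)
\end{equation}
for all $v$; in the plane case, for all horizontal $v$. For $\kappa\neq0$ this is checked on the basis $a,a',a''$, respectively $a',a''$. For $\kappa=0$ both sides vanish. We consider the equation
\begin{equation}\label{weg}
\kappa=\kappa_0+\mu\,(z(a)-z_0),
\end{equation}
which in the plane case is Wegner's equation \cite[formula (2)]{w2}. Its solutions are analytic and are determined by the initial point and velocity.

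\subsection{Companion curves}

\begin{proposition}\label{comp}
Let $a(s)$ solve (\ref{weg}). Let $b(s)$ be the local solution of
$$b'=fe-a',\qquad e=b-a,\quad\delta=\tfrac12g(e,e),\quad f=g(a',e)/\delta,$$
starting at a point of the surface where $\delta\neq0$ and $f\neq0$. Set $w=\det(a,a',e)$ and
$$E=2\kappa_0+\mu\,(z(a)+z(b)-2z_0)-2w/\delta.$$
If $E=0$ at the initial moment, then $b$ also solves (\ref{weg}).
\end{proposition}

\begin{proof}
Directly, $\delta'=0$ and $g(b',b')=1$. The function $g(b,b)-g(a,a)$, or $b_3-1$ in the plane case, satisfies the equation $\psi'=f\psi$. So $b$ stays in the surface. One has $w=-\det(b,b',e)$ and $g(b',e)=f\delta$. Differentiating the two expressions for $w$ and using (\ref{frenet}), we get
$$w'=f(w-\kappa_a\delta)=f(\kappa_b\delta-w).$$
Hence $\kappa_a+\kappa_b=2w/\delta$, that is, $\kappa_b=\kappa_0+\mu(z(b)-z_0)-E$.

Further, $(z(a)+z(b))'=f(z(b)-z(a))$. This is immediate for linear $z$. In the plane case the left-hand side equals $f(g(b,e)-\delta)$, which gives the same. Therefore
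$$E'=f\bigl(\mu(z(b)-z(a))-2w/\delta+2\kappa_a\bigr)=fE,$$
and $E\equiv0$.
\end{proof}

\subsection{Closed solutions and their chords}

Center the given circle at $(0,0,1)$. Its model curve is a circle $\{z=z_0\}$ of some Euclidean radius $r_0$, with constant $\kappa=\kappa_0>0$. Write the nearby curves as $z=z(\theta)$, where $\theta$ is the polar angle. Then $\kappa$ is an analytic function of $(z,z_\theta,z_{\theta\theta})$. It is even in $z_\theta$ and has non-zero derivative in $z_{\theta\theta}$. So (\ref{weg}) is an autonomous second order equation invariant under $\theta\mapsto-\theta$. Its linearization at $z_0$ is $\zeta_{\theta\theta}=-\nu^2\zeta$, where $\nu^2$ is a non-constant affine function of $\mu$.

Fix a large integer $n>2(k+1)$ such that $\nu=n$ corresponds to a non-zero $\mu$. Take the solution with $z(0)=z_0+\var$, $z_\theta(0)=0$. The function $z_\theta(\pi/n)/\var$ is analytic in $(\var,\nu)$ and equals $-\nu\sin(\pi\nu/n)$ at $\var=0$. By the Implicit Function Theorem it vanishes for some $\nu=\nu(\var)\to n$. The corresponding solution is symmetric about $0$ and $\pi/n$. Hence it is $\frac{2\pi}n$-periodic, and
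$$z=z_0+\var\cos n\theta+O(\var^2)$$
together with all derivatives. For small $\var\neq0$ this is the model curve of an analytic closed convex curve $\gamma\subset\Sigma$ of positive curvature, close to the given circle. It has a rotational symmetry of order $n\geq3$ and $z$ is non-constant, so it is not a conic.

Let $s=0$ correspond to $\theta=0$. Let $y(s)$ be the second coordinate of $a(s)$, and set
$$\chi=\kappa y+\det(a,a',e_2),\qquad e_2=(0,1,0).$$
Then $\chi(0)=0$, and $\chi'=\kappa'y$ by (\ref{frenet}). So, as a function of $\theta$,
$$\chi=\mu\int_0^\theta y\,dz=\var\mu r_0n\,\frac{n\sin\theta\cos n\theta-\cos\theta\sin n\theta}{n^2-1}+O(\var^2).$$
For small $\var$ its signs alternate at $\theta=j\pi/n$, $j=1,\dots,k+1$. Thus $\chi$ has $k$ zeros $0<\sigma_1<\dots<\sigma_k$ with polar angles between $\pi/n$ and $(k+1)\pi/n<\pi/2$. At these zeros $y>0$ and $y'>0$.

Let $\sigma$ be one of them. Apply Proposition \ref{comp} at the moment $s=-\sigma$ with $b(-\sigma)=a(\sigma)$. By mirror symmetry, at this moment
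$$e=2y(\sigma)e_2,\quad f=\frac{y'(\sigma)}{y(\sigma)}\neq0,\quad b'=a'(\sigma),\quad E=\frac{2\chi(\sigma)}{y(\sigma)}=0.$$
So $b(s)$ and $a(s+2\sigma)$ solve (\ref{weg}) with the same initial conditions, and they coincide. Hence $a'(s)+a'(s+2\sigma)$ is parallel to $a(s+2\sigma)-a(s)$ near $s=-\sigma$. By analyticity this holds for all $s$. Therefore $W(s,s+2\sigma)=W(s+2\sigma,s)$, where $W$ is computed in the parameter $s$.

For large $n$ the arcs $[s,s+2\sigma]$ are short, so $A(s,s+2\sigma)$ is defined and less than $p_{\max}$. By (\ref{dA}) it does not depend on $s$. Denote it by $p_j$ for $\sigma=\sigma_j$. Then $p_1<\dots<p_k$ and $T_{p_j}(s)=s+2\sigma_j$. Theorem \ref{sharp} is proved.

\end{document}
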